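\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\FM}{\mathrm{FM}}

\title{On a short proof of transience for frogs\\ on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller and Wiegel showed that the frog model has a transient phase on certain
Galton--Watson trees of bounded offspring in which vertices may have $0$ or $1$
children. We give a short and elementary proof of their theorem. The expected
number of visits to the root is bounded in terms of the range of a single random
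walk, and the range is controlled by one induction on the height of the tree.
The argument applies to every supercritical offspring distribution, so it also
proves their conjecture. If $f$ is the offspring generating function, the model
is transient as soon as the mean number of frogs per vertex is less than
$\frac14\bigl(\max_{0\le s\le 1}(s-f(s))\bigr)^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T$ be a locally finite tree with root $o$. In the frog model $\FM(T,\eta)$
there is initially one awake frog at $o$, and every other vertex $v$ carries
$\eta(v)$ sleeping frogs. The numbers $\eta(v)$ are i.i.d.\ with finite mean
$\bar\eta$. Awake frogs perform independent simple random walks (SRW) in
discrete time, and the first visit to a vertex wakes all frogs that sleep there.
We write $\Prob_T$ and $\E_T$ for probability and expectation on a fixed tree
$T$, and $\nu$ for the total number of visits of frogs to $o$ at positive times.

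\begin{definition}
The model $\FM(T,\eta)$ is \emph{transient} if $\Prob_T[\nu<\infty]=1$.
\end{definition}

The study of recurrence and transience of frogs began in 1999, when Telcs and
Wormald \cite{TW} proved recurrence on $\mathbb Z^d$. On the $d$-ary tree,
Hoffman, Johnson and Junge showed that the model with one frog per vertex is
recurrent for $d=2$ and transient for $d\ge5$ \cite{HJJ17}, and that there is a
phase transition for Poisson numbers of frogs \cite{HJJ16}. Michelen and
Rosenberg extended this phase transition to non-amenable trees of bounded degree
\cite{MR20} and, under a moment condition, to Galton--Watson trees in which
every vertex has at least two children \cite{MR24}.

In these papers transience on trees comes from a dominating branching random
walk. If the offspring distribution $(p_k)_{k\ge0}$ has $p_0+p_1>0$, the tree
contains arbitrarily large finite bushes or arbitrarily long stretches of
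vertices of degree two. The spectral radius is then $1$, and a branching random
walk with constant mean offspring greater than $1$ is recurrent \cite{GM}.
M\"uller and Wiegel \cite{MW} nevertheless obtained a transient phase. Their main
theorem assumes that $d_{max}:=\sup\{k:p_k>0\}$ is finite, and gives constants
$c_d(p_0,p_1)$ and $c_\eta(p_0,p_1,d_{max})>0$ such that the model is transient
on almost every infinite tree if $\bar\eta<c_\eta$ and
\[d_{min}:=\min\{k\ge2:p_k>0\}\ge c_d .\]
We prove it in the following form, in which $d_{max}$ plays no role. Note that
$d_{min}$ is defined only if $p_0+p_1<1$.

\begin{theorem}\label{thm:MW}
Let $\GW$ be the Galton--Watson measure with offspring distribution
$(p_k)_{k\ge0}$, where $p_0+p_1<1$, and put
\[c_d:=\frac{3}{1-p_0-p_1},\qquad c_\eta:=\frac{(1-p_0-p_1)^2}{64}.\]
If $d_{min}\ge c_d$ and $\bar\eta<c_\eta$, then $\FM(T,\eta)$ is transient for
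$\GW$-almost every infinite tree $T$.
\end{theorem}

M\"uller and Wiegel conjectured that a transient phase exists whenever the mean
offspring $m:=\sum_k kp_k$ exceeds $1$. Our proof gives this as well, and
Theorem~\ref{thm:MW} is a special case of the next result. Let
$f(s):=\sum_k p_ks^k$ and
\[\Delta:=\max_{0\le s\le1}\bigl(s-f(s)\bigr).\]
By convexity, $\Delta>0$ if and only if $m>1$.

\begin{theorem}\label{thm:main}
Suppose that $1<m\le\infty$ and $\bar\eta<\Delta^2/4$. Then $\E_T[\nu]<\infty$
for $\GW$-almost every infinite tree $T$. In particular, $\FM(T,\eta)$ is
transient for these trees.
\end{theorem}

The proof in \cite{MW}, the only earlier one we know of, erases the bushes and
truncates the stretches. It then compares the frogs with a branching Markov chain
on the truncated tree, according to the ways in which a path can enter and cross
a stretch. It also uses spectral radii of subdivided trees, generating functions
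of ruin problems, and a 0--1-law.

We leave the tree as it is and need none of these tools. A line of descent of
frogs can branch only at a vertex that it has not seen before. Hence a path of
length $t$ may be given the weight $(1+\bar\eta)^{R}$, where $R$ is its range,
in place of the weight $(1+\bar\eta)^t$ that a branching random walk assigns to
it. Time spent in a bush or a stretch then costs nothing. What remains is an
exponential moment for the range of a walk that returns to the root, and this
follows from an explicit supersolution of a recursion.

Both steps have precedents. That frogs wake nobody when they retrace their steps
is used by Hoffman, Johnson and Junge \cite{HJJ17} to refine the dominating
branching random walk. Johnson and Rolla \cite{JR} branch only once at each
vertex visited by a group of frogs. Lemma~\ref{lem:paths} applies this idea to a
whole line of descent, by the usual many-to-one computation. The recursion of
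Lemma~\ref{lem:root} expresses the branching structure of the edge crossings of
a walk, see Kesten, Kozlov and Spitzer \cite{KKS} on $\mathbb Z$ and A\"id\'ekon
and de Raph\'elis \cite[Lemma~3.1]{AdR} on Galton--Watson trees. Related tail
estimates, for regeneration times and levels, are due to Piau \cite{Piau} and to
Dembo, Gantert, Peres and Zeitouni \cite{DGPZ}. None of these results is assumed
below.

Section~\ref{sec:GW} introduces excursions on Galton--Watson trees, and
Section~\ref{sec:paths} reduces the frog model to one random walk. In
Section~\ref{sec:transience} we estimate the range and prove both theorems. For
completeness, Section~\ref{sec:SRW} derives the classical transience of SRW from
the same estimate.

\section{Galton--Watson trees}\label{sec:GW}

From now on $m>1$, and $\E_\GW$ is the expectation under $\GW$, without
conditioning on survival. We use two textbook facts, see \cite[Chapter~5]{LP}.
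First, given that the root has $k$ children $v_1,\dots,v_k$, the subtrees
$T_1,\dots,T_k$ rooted at them are independent with law $\GW$. Second, the
probability $q$ that $T$ is finite satisfies $q<1$, and $f(s)<s$ for all
$s\in(q,1)$.

For the SRW $(X_t)_{t\ge0}$ on $T$ started at $o$, let $\tau_n$ be the time of
the $n$-th return to $o$. On $\{\tau_n<\infty\}$, let $R_n$ be the number of
distinct vertices other than $o$ that are visited up to time $\tau_n$. If $o$
has no children we put $\tau_n=\infty$.

\begin{definition}
Attach an additional vertex $o^*$ to the root of $T$. An \emph{excursion in $T$}
is a SRW on the enlarged tree, started at $o$ and stopped when it hits $o^*$.
For $n\ge0$, let $A_n$ be the set of vertices of $T$ visited by at least one of
$n$ independent excursions in $T$. In particular $A_0=\emptyset$.
\end{definition}

An excursion need not end. Almost surely, it ends if and only if it visits only
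finitely many vertices. Let $T^{<h}$ be the set of vertices at distance less than
$h$ from $o$. For a parameter $z\ge1$, chosen in Section~\ref{sec:transience},
we define
\[
w_h(T,n):=\E_T\bigl[z^{|A_n|};\,A_n\subseteq T^{<h}\bigr],\qquad
w(T,n):=\E_T\bigl[z^{|A_n|};\,|A_n|<\infty\bigr].
\]
Then $w_h(T,0)=1$, $w_0(T,n)=0$ for $n\ge1$, and $w_h\uparrow w$ as
$h\to\infty$.

\begin{lemma}\label{lem:root}
Let $n\ge1$ and let the root of $T$ have $k$ children. There are random vectors
$(N_i)_{i\le k}$ and $(M_i)_{i\le k}$ of non-negative integers, whose laws depend
only on $k$ and $n$, such that
\begin{align}
w_{h+1}(T,n)&=z\,\E\Bigl[\prod_{i=1}^k w_h(T_i,N_i)\Bigr]
   &&\text{for } h\ge0,\label{eq:rec}\\
\E_T\bigl[z^{R_n};\,\tau_n<\infty\bigr]&=\E\Bigl[\prod_{i=1}^k w(T_i,M_i)\Bigr]
   &&\text{if } k\ge1.\label{eq:ret}
\end{align}
Moreover, $\E[s^{N_i}]=(2-s)^{-n}$ for $s\in[0,1]$ and every $i\le k$.
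\end{lemma}

\begin{proof}
Take an i.i.d.\ sequence of symbols, uniform on $\{o^*,v_1,\dots,v_k\}$.
Independently, take for each $i$ an i.i.d.\ sequence of excursions in $T_i$, with
$o$ as the additional vertex. We generate $n$ excursions in $T$ one after the
other. At $o$ the walker moves to the next unused symbol, and after a move to
$v_i$ it follows the next unused excursion in $T_i$.

Let $N_i$ be the number of symbols $v_i$ before the $n$-th symbol $o^*$. Almost
surely, $A_n\subseteq T^{<h+1}$ if and only if, for every $i$, the first $N_i$
excursions in $T_i$ stay in $T_i^{<h}$ until they end. In that case $A_n$ is the
disjoint union of $\{o\}$ and the sets visited by these excursions in
$T_1,\dots,T_k$. Conditioning on the symbols gives \eqref{eq:rec}.

If we ignore all symbols except $o^*$ and $v_i$, we see that $N_i$ is the number
of tails before the $n$-th head of a fair coin. Hence
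$\E[s^{N_i}]=(\sum_{j\ge0}2^{-j-1}s^j)^n=(2-s)^{-n}$.

For \eqref{eq:ret}, generate $(X_t)$ in the same way from symbols that are
uniform on $\{v_1,\dots,v_k\}$, and let $M_i$ count the symbols $v_i$ among the
first $n$. Then $\tau_n<\infty$ if and only if the first $M_i$ excursions in
$T_i$ end for every $i$. In that case $R_n$ is the total number of vertices that
they visit in $T_1,\dots,T_k$.
\end{proof}

\section{Ancestral paths}\label{sec:paths}

The following bound takes the place of the comparison with a branching Markov
chain. It holds on every tree.

\begin{lemma}\label{lem:paths}
For every infinite, locally finite rooted tree $T$,
\[\E_T[\nu]\le\sum_{n\ge1}\E_T\bigl[(1+\bar\eta)^{R_n};\,\tau_n<\infty\bigr].\]
\end{lemma}

\begin{proof}
We give each frog that is awake at time $t$ an \emph{ancestral path} of length
$t$, leading from $o$ to its position. The first frog starts with the path $(o)$.
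A frog that jumps appends its new position to its path. Frogs that wake up copy
the path of the frog that has just woken them, with ties broken by a fixed
ordering of paths. Thus every vertex of an ancestral path has already been
visited by some frog.

For a path $\gamma=(x_0,\dots,x_t)$ with $x_0=o$, let $Z(\gamma)$ be the number
of frogs with ancestral path $\gamma$ at time $t$, and let $R(\gamma)$ be the
number of distinct vertices other than $o$ in $\gamma$. We show by induction on
$t$ that
\begin{equation}\label{eq:manytoone}
\E_T[Z(\gamma)]\le(1+\bar\eta)^{R(\gamma)}\,
\Prob_T\bigl[(X_0,\dots,X_t)=\gamma\bigr].
\end{equation}
This is clear for $t=0$. Let $x$ be a neighbour of $x_t$, let
$\gamma x:=(x_0,\dots,x_t,x)$, and let $J$ be the number of frogs with path
$\gamma$ that jump to $x$ in step $t+1$. Then
$\E_T[J]=\E_T[Z(\gamma)]/\deg(x_t)$.

If $x$ lies on $\gamma$, these frogs wake nobody, so $Z(\gamma x)=J$. If $x$ does
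not lie on $\gamma$, then
\[Z(\gamma x)\le J+\eta(x)\,J\,\mathbf 1_U,\]
where $U$ is the event that no frog visits $x$ up to time $t$. The frogs at $x$
have no influence before $x$ is visited, so $J\mathbf 1_U$ is independent of
$\eta(x)$. Therefore $\E_T[Z(\gamma x)]\le(1+\bar\eta)\E_T[J]$. In both cases we
obtain \eqref{eq:manytoone} for $\gamma x$.

Finally, $\nu$ is the sum of $Z(\gamma)$ over all paths $\gamma$ of positive
length from $o$ to $o$. Summing \eqref{eq:manytoone} gives
\[\E_T[\nu]\le
\E_T\Bigl[\,\sum_{t\ge1}(1+\bar\eta)^{R(X_0,\dots,X_t)}\mathbf 1_{\{X_t=o\}}\Bigr],\]
which is the claim.
\end{proof}

\section{Transience of the frog model}\label{sec:transience}

\subsection{The range of excursions}

\begin{proposition}\label{prop:range}
Let $a\in(q,1)$, and put $b:=(a-f(a))/2\in(0,1)$ and $z:=1+b^2$. Then, for all
$n\ge0$,
\[\E_\GW[w(T,n)]\le\psi(n):=a+(1-a)(1-b)^n\le1 .\]
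\end{proposition}

\begin{proof}
By monotone convergence it suffices to show that
$\phi_h(n):=\E_\GW[w_h(T,n)]$ is at most $\psi(n)$ for all $h$ and $n$. This is
clear if $h=0$ or $n=0$. Assume that $\phi_h\le\psi$ and let $n\ge1$. Averaging
\eqref{eq:rec} over the independent subtrees gives
\[
\phi_{h+1}(n)= z\sum_{k\ge0}p_k\,\E\Bigl[\prod_{i=1}^k\phi_h(N_i)\Bigr]
\le z\sum_{k\ge0}p_k\,\E\Bigl[\prod_{i=1}^k\bigl(a+(1-a)(1-b)^{N_i}\bigr)\Bigr].
\]
Expand the last product. One term is $a^k$. The other terms have coefficients
that add up to $1-a^k$, and each of them contains at least one factor
$(1-b)^{N_i}$. We keep one such factor, whose mean is $(1+b)^{-n}$ by
Lemma~\ref{lem:root}, and bound the others by $1$. So the expectation is at most
$a^k+(1-a^k)(1+b)^{-n}$, and
\begin{equation}\label{eq:step}
\phi_{h+1}(n)\le z\Bigl(1-\bigl(1-f(a)\bigr)\bigl(1-(1+b)^{-n}\bigr)\Bigr).
\end{equation}
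The function $G(x):=1-(1-x)^n$ is concave on $[0,1]$ and $G(0)=0$. Hence
\[1-(1+b)^{-n}=G\Bigl(\frac{b}{1+b}\Bigr)\ge\frac{G(b)}{1+b}\ge(1-b)G(b).\]
Since $(1-f(a))(1-b)\ge1-f(a)-b=1-a+b$ and $G(b)\ge b$, it follows that
\[\bigl(1-f(a)\bigr)\bigl(1-(1+b)^{-n}\bigr)\ge(1-a)G(b)+b^2=1-\psi(n)+b^2 .\]
Inserting this into \eqref{eq:step} and using $\psi(n)\le1$, we conclude that
\[\phi_{h+1}(n)\le(1+b^2)\bigl(\psi(n)-b^2\bigr)\le\psi(n).\qedhere\]
\end{proof}

\subsection{Supercritical trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $a\in(q,1)$ with $a-f(a)=\Delta$, so that $z=1+\Delta^2/4$. As
$1+\bar\eta<z$, there is $\theta\in(0,1)$ with $1+\bar\eta\le z^\theta$. Put
\[W_n(T):=\E_T\bigl[z^{R_n};\,\tau_n<\infty\bigr].\]
By \eqref{eq:ret}, the independence of the subtrees and
Proposition~\ref{prop:range}, we have $\E_\GW[W_n]\le1$ for all $n\ge1$. Thus
$C(T):=\sum_{n\ge1}W_n(T)/n^2$ is finite for $\GW$-almost every $T$, and
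$W_n(T)\le C(T)n^2$.

The SRW is transient on $\GW$-almost every infinite tree, see
Lemma~\ref{lem:SRW}. For such a tree $u:=\Prob_T[\tau_1<\infty]<1$, and
$\Prob_T[\tau_n<\infty]=u^n$ by the strong Markov property.
Lemma~\ref{lem:paths} and H\"older's inequality now yield
\[
\E_T[\nu]\le\sum_{n\ge1}\E_T\bigl[z^{\theta R_n};\,\tau_n<\infty\bigr]
\le\sum_{n\ge1}\bigl(C(T)n^2\bigr)^{\theta}\,u^{(1-\theta)n}<\infty .\qedhere
\]
\end{proof}

\subsection{Explicit constants for bushes and stretches}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Let $r:=1-p_0-p_1$ and $s:=1-r/4$. Since $d_{min}\ge3/r$, we have
$s^{d_{min}}\le e^{-3/4}<1/2$, and so
\[f(s)\le p_0+p_1+r\,s^{d_{min}}\le1-r/2 .\]
Hence $\Delta\ge s-f(s)\ge r/4$. In particular $m>1$ and
$\Delta^2/4\ge r^2/64=c_\eta$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
If $p_0=0$, then $\Delta\ge\frac12-f(\frac12)\ge(1-p_1)/4$. So in this case
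Theorem~\ref{thm:MW} holds with $c_d=2$ and the same $c_\eta$, for every $p_1<1$.
The threshold $\Delta^2/4$ is not sharp. It never exceeds $1/4$, while the
critical Poisson density on the $d$-ary tree is of order $d$ \cite{JJ}.
\end{remark}

\section{A property of random walks on Galton--Watson trees}\label{sec:SRW}

The next lemma is classical, see Grimmett and Kesten \cite{GK} and Lyons
\cite{Lyons}. It also follows from Proposition~\ref{prop:range}, whose proof did
not use it.

\begin{lemma}\label{lem:SRW}
If $m>1$, the SRW is transient on $\GW$-almost every infinite tree.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of trees that are finite or on which the SRW is
recurrent. For $T\in\mathcal R$ every excursion ends almost surely, so
$w(T,n)\ge1$. By Proposition~\ref{prop:range}, $\GW[\mathcal R]\le\psi(n)$ for
all $n$ and all $a\in(q,1)$. Letting $n\to\infty$ and then $a\downarrow q$ gives
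$\GW[\mathcal R]\le q$. The finite trees alone have measure $q$, so the infinite
trees in $\mathcal R$ form a null set.
\end{proof}

\end{document}
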